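# Step functions and a problem of Klee

Claude

*Autonomous unpublished manuscript*

Klee [5] posed the problem of writing a vector topology on a real vector space as the supremum of a nearly convex topology and a trivial dual topology. A vector topology is *nearly convex* if its continuous linear functionals separate $0$ from every point outside the closure of $\{0\}$. It is *trivial dual* if its only continuous linear functional is $0$. Neither topology has to be Hausdorff.

Peck [6] studied the problem for twisted sums. Let $E$ be a normed space. A function $F:E\to\mathbb R$ is *quasi-linear* if, for some constant $C$,
$$
F(tx)=tF(x),\qquad |F(x+y)-F(x)-F(y)|\le C(\|x\|+\|y\|) \tag{0}
$$
for all $t\in\mathbb R$ and $x,y\in E$. The *twisted sum* $X_F$ is $\mathbb R\times E$ with the quasi-norm
$$
\|(r,x)\|_F=|r-F(x)|+\|x\|,
$$
which satisfies the triangle inequality up to the factor $C+1$. The seminorm $(r,x)\mapsto\|x\|$ already provides a nearly convex topology on $X_F$, so the task is to find the trivial dual one.

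Peck found it whenever $F$ *splits* on an infinite-dimensional subspace, that is, whenever (1) below holds. Kalton [3] then constructed a twisted sum of $\mathbb R$ and $\ell_1$ for which Klee's problem has no solution, so this hypothesis cannot be omitted. Kalton and Peck [4] went on to treat all separable quasi-Banach spaces.

We give a short proof of Peck's result.

**Main Theorem** (Peck [6]). *Let $F$ be quasi-linear on a normed space $E$ of dimension $\aleph_0$. Suppose that $H\subset E$ is the span of an infinite linearly independent sequence, and that $T:H\to\mathbb R$ is a linear map with*
$$
|T(h)-F(h)|\le C\|h\|\qquad(h\in H). \tag{1}
$$
*Then $X_F$ carries a trivial dual topology $\tau_2$, weaker than its quasi-norm topology, with a $\tau_2$-neighborhood $U$ of $0$ and a constant $C'$ such that*
$$
(r,x)\in U,\quad \|x\|\le1\quad\Longrightarrow\quad\|(r,x)\|_F<C'.
$$

In [6] the neighborhoods of $\tau_2$ are assembled from finite sets, chosen by a gliding hump argument along a monotone basis of $C[0,1]$. A backward induction then controls the coefficients in sums taken from those sets. We instead obtain $\tau_2$ from one linear map $S$ of $X_F$ onto a space of step functions with trivial dual. This map is a sum of two terms. The first vanishes on the graph of $T$ and, together with $\|x\|$, controls the quasi-norm. The second depends only on $x$ and maps the graph of $T$ onto the whole target space.

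The two lemmas we need use classical ideas. Lemma 1 is Day's argument [1] that $L_{1/2}$ has trivial dual, in its familiar vector-valued form. Lemma 2 is a triangular version of the usual construction of an operator with dense range from a biorthogonal system. Earlier constructions of weaker trivial dual topologies appear in [2], [5] and [7]. The step offered here is the way the lemmas are combined in formula (4). The closest work besides [6] is [4], whose text was not available to us. We recall its result from memory, and we can compare our proof in detail only with that of [6]. Nothing from either paper is used in the proofs.

We begin with some terminology. A *quasi-seminorm with constant* $k\ge1$ on a vector space $V$ is a function $p:V\to[0,\infty)$ such that $p(tv)=|t|p(v)$ and $p(v+v')\le k(p(v)+p(v'))$. The sets $\{p<\epsilon\}$ are a neighborhood base at $0$ for a vector topology. A linear functional $\phi$ is continuous for this topology exactly when $|\phi|\le Mp$ for some $M$. By iteration,
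$$
p\Big(\sum_{n=1}^N v_n\Big)\le\sum_{n=1}^N k^n p(v_n). \tag{2}
$$

**Definition.** For such a pair $(V,p)$, let $D(V)$ be the linear span of the functions $v1_I:[0,1)\to V$, where $v\in V$ and $I=[(j-1)2^{-n},j2^{-n})$ is a dyadic subinterval of $[0,1)$. For $g\in D(V)$ put
$$
\rho(g)=\Big(\int_0^1p(g(t))^{1/2}\,dt\Big)^2 .
$$
Thus $\rho(v1_I)=|I|^2p(v)$. If $V$ is spanned by a sequence, so is $D(V)$.

**Lemma 1.** *The function $\rho$ is a quasi-seminorm with constant $2k$, and $(D(V),\rho)$ has trivial dual.*

*Proof.* Homogeneity is clear. Since the square root is subadditive,
$$
\rho(g+g')\le k\big(\rho(g)^{1/2}+\rho(g')^{1/2}\big)^2\le2k\big(\rho(g)+\rho(g')\big).
$$
Let $\psi$ be linear with $|\psi|\le M\rho$. Cutting a dyadic interval $I$ into $2^n$ equal pieces gives
$$
|\psi(v1_I)|\le 2^n\cdot M4^{-n}p(v)
$$
for every $n$. Hence $\psi(v1_I)=0$, and $\psi=0$. ∎

**Lemma 2.** *Let $H$ be an infinite-dimensional subspace of an $\aleph_0$-dimensional normed space $E$. Let $(Z,\rho)$ be a quasi-seminormed space spanned by a sequence. Then there is a linear map $A:E\to Z$ such that $A(H)=Z$ and $\rho(Ax)\le\|x\|$ for all $x\in E$.*

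*Proof.* Let $k$ be the constant of $\rho$. Let $(e_n)$ span $E$, and let $(z_n)$ span $Z$, scaled so that $\rho(z_n)\le(2k)^{-n}$. Successively choose $h_n\in H$ outside the finite-dimensional space
$$
E_n=\operatorname{span}(e_1,\dots,e_n,h_1,\dots,h_{n-1}).
$$
The Hahn–Banach theorem gives $f_n\in E^*$ of norm one, vanishing on $E_n$, with $f_n(h_n)\ne0$. Set
$$
Ax=\sum_n f_n(x)z_n .
$$
The sum is finite, because each $x$ lies in $E_n$ for all large $n$. By (2), $\rho(Ax)\le\sum_n2^{-n}\|x\|=\|x\|$. Finally,
$$
Ah_n\in f_n(h_n)z_n+\operatorname{span}(z_1,\dots,z_{n-1}),
$$
so by induction $A(H)$ contains every $z_n$. ∎

*Proof of Main Theorem.* Take one constant $C\ge1$ in (0) and (1). Let
$$
Y=\{(T(h),h):h\in H\}
$$
be the graph of $T$. Give $V=X_F/Y$ the quotient quasi-seminorm
$$
p(w+Y)=\inf_{y\in Y}\|w-y\|_F,
$$
which has constant $2C$. Put $Z=D(V)$. Then $Z$ is spanned by a sequence and $\rho$ has constant $4C$. For $w\in X_F$, let $Jw\in Z$ be the constant function with value $w+Y$. The map $J$ is linear and vanishes on $Y$, and $\rho(Jw)=p(w+Y)\le\|w\|_F$.

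For $w=(r,x)$ and $h\in H$, conditions (0) and (1) give
$$
\begin{aligned}
|r-F(x)|&\le|r-T(h)-F(x-h)|+|T(h)-F(h)|+|F(x-h)+F(h)-F(x)|\\
&\le|r-T(h)-F(x-h)|+C\|x-h\|+2C\|h\|\\
&\le3C\,\|w-(T(h),h)\|_F+2C\|x\|,
\end{aligned}
$$
where the last line uses $\|h\|\le\|x-h\|+\|x\|$. Adding $\|x\|$ and taking the infimum over $h$, we get
$$
\|w\|_F\le3C\big(\rho(Jw)+\|x\|\big). \tag{3}
$$

Now take $A:E\to Z$ from Lemma 2, and define
$$
S(r,x)=J(r,x)+Ax. \tag{4}
$$
Let $\tau_2$ be the topology of the quasi-seminorm $w\mapsto\rho(Sw)$. It is weaker than the quasi-norm topology, since
$$
\rho(Sw)\le4C\big(\|w\|_F+\|x\|\big)\le8C\|w\|_F. \tag{5}
$$

For $h\in H$ we have $S(T(h),h)=Ah$, so $S$ maps $X_F$ onto $Z$. A $\tau_2$-continuous linear functional $\phi$ satisfies $|\phi(w)|\le M\rho(Sw)$ for some $M$. It therefore vanishes on $\ker S$, and so $\phi=\psi\circ S$ for a linear functional $\psi$ on $Z$ with $|\psi|\le M\rho$. By Lemma 1, $\psi=0$. Thus $\tau_2$ is trivial dual.

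Since $Jw=Sw-Ax$, we have $\rho(Jw)\le4C(\rho(Sw)+\|x\|)$. Substituting in (3) yields
$$
\|w\|_F\le15C^2\big(\rho(Sw)+\|x\|\big). \tag{6}
$$
The theorem follows with $U=\{w:\rho(Sw)<1\}$ and $C'=30C^2$. ∎

*Remark.* The proof in [6] that $\tau_2$ is trivial dual uses that paper's standing assumption that $\mathbb R\times\{0\}$ is uncomplemented. The proof above does not need this assumption.

Because $\tau_2$ comes from an operator, Peck's passage to separable spaces reduces to extending that operator by continuity. A tilde will denote Hausdorff completion.

**Corollary.** *Let $F$ be a quasi-linear function on a separable normed space $E$, and suppose that $F$ splits on an infinite-dimensional subspace. Then the topology of $X_F$ is the supremum of a nearly convex topology and a trivial dual topology. The same holds for $\widetilde X_F$.*

*Proof.* Choose a dense $\aleph_0$-dimensional subspace $E_0\subset E$ containing an infinite-dimensional subspace on which $F$ splits. The space $X_0=\mathbb R\times E_0$ is dense in $X_F$, since
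$$
\|(r,x)-(r-F(x-x_0),x_0)\|_F=\|x-x_0\|.
$$
Construct $S:X_0\to Z$ as above, and write $q(r,x)=x$. By (5) and (6), the map $w\mapsto(qw,Sw)$ is a linear homeomorphism of $X_0$ onto a subspace of $\widetilde E\times\widetilde Z$. It extends to a linear homeomorphism of $\widetilde X_0=\widetilde X_F$ onto the closure of that subspace.

Hence, on $X_F$ and on $\widetilde X_F$, the topology is the supremum of the topologies induced by the two coordinates. The first is nearly convex. A functional continuous for the second vanishes on $X_0$ by the Main Theorem, and hence vanishes everywhere by density. ∎

The construction depends very little on the form of $X_F$. It also gives the following statement. When $q$ is the quotient map by the common kernel of all continuous functionals, this is, as we recall it, the main existence assertion of [4].

**Theorem.** *Let $X$ be a separable quasi-normed space, and let $q$ be a continuous linear map of $X$ into a quasi-normed space $E$ whose dual separates points. If $q$ is bounded below on an infinite-dimensional subspace $Y$, then the topology of $X$ is the supremum of the nearly convex topology induced by $q$ and a trivial dual topology.*

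*Proof.* After shrinking $Y$, we may assume that it lies in a dense $\aleph_0$-dimensional subspace $X_0$ of $X$.

Lemma 2 remains true for $q(X_0)$ and its subspace $H=q(Y)$. Indeed, convexity of the norm was used only to find $f_n$. Since $E^*$ separates points, its restrictions to the finite-dimensional space $E_n+\mathbb Rh_n$ exhaust the dual of that space. So $f_n$ still exists, and it can be scaled to satisfy $|f_n(x)|\le\|x\|$.

Put $Z=D(X_0/Y)$, define $J$ as before, and let $S=J+Aq$ on $X_0$. Again $S$ is continuous and $S(Y)=Z$, so $S$ induces a trivial dual topology on $X_0$. For $w\in X_0$ and $y\in Y$, with constants independent of both,
$$
\|w\|\le M_1\big(\|w-y\|+\|qy\|\big)\le M_2\big(\|w-y\|+\|qw\|\big).
$$
Taking the infimum over $y$ and using $Jw=Sw-Aqw$, we obtain
$$
\|w\|\le M_3\big(\rho(Sw)+\|qw\|\big).
$$
The extension argument of the Corollary now carries the conclusion from $X_0$ to $X$. ∎
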